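\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\De}{\mathcal{D}e}
\newcommand{\Rey}{\mathcal{R}e}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fin}{\hfill$\square$\medskip}
\newcommand{\step}[2]{\smallskip\noindent\underline{\it Step #1}. {\it #2}}

\title{On the resistance law for steady flows in curved pipes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the resistance of a loosely coiled pipe to steady, fully developed Navier--Stokes flow at large Dean number $\De$. Let $\F$ be the ratio of the pressure drop to that of a straight pipe carrying the same flux. We prove that every solution satisfies $\F\geq c\,\De^{1/5}$, for any smooth, simply connected cross-section. For two-vortex flows we prove $\F\geq c\,\De^{1/4}(\log\De)^{1/16}$, so that these flows cannot obey Van Dyke's quarter-power law. A third inequality gives the classical exponent $1/2$ under two bounds on the vorticity.
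\end{abstract}

\section{Introduction}

A bent pipe needs a larger pressure drop than a straight one to carry a fast flow. The reason is the secondary motion, which brings fast fluid close to the wall. The effect is measured by the friction ratio $\F$, and finding $\F$ as a function of the Dean number $\De$ has been a central question of the subject since Dean \cite{dean} computed its expansion for small $\De$. We refer to \cite{berger} for a survey.

For large $\De$, the formal boundary-layer theories of Adler \cite{adler}, Barua \cite{barua} and Ito \cite{ito} predict the square-root law $\F\sim\De^{1/2}$ (see also \cite{dennis}). Van Dyke \cite{vandyke} extended Dean's series by computer and concluded instead that $\F\sim\De^{1/4}$. The disagreement became known as a paradox \cite{ramshankar}, and Boshier and Mestel \cite{boshier} later gave strong numerical evidence against Van Dyke's extrapolation. Computations also show that several solutions coexist at large $\De$ (see e.g. \cite{daska}).

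Rigorous work has addressed other questions. Galdi and Robertson \cite{galdi} proved existence of fully developed flows, uniqueness for small data and the presence of secondary motion, and justified Dean's approximation. Arada \cite{arada} extended their analysis to fluids with shear-dependent viscosity. The a priori estimates of this theory bound the flux by a multiple of the straight-pipe flux, which amounts to $\F\geq c$. In the opposite direction, Kumar \cite{kumar} bounded the friction from above by the background method. To our knowledge, it had not been proved that $\F$ is unbounded.

In this paper we prove lower bounds for $\F$ that grow like powers of $\De$, for a Newtonian fluid with no-slip walls. The exponent is $1/5$ for all solutions. For flows with the two-vortex pattern of Dean's solution, the bound exceeds Van Dyke's law by an unbounded factor. We reach the exponent $1/2$ only under assumptions on the vorticity, and the unconditional square-root law remains open.

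The starting point is that the wall pressure must balance the total centrifugal force. An inviscid flow with finite Dirichlet integral and zero boundary velocity has constant wall pressure, by a theorem of Kapitanskii and Pileckas \cite{kap} and Amick \cite{amick}. This is a form of the Bernoulli law used in \cite{kpr}. We need a quantitative version for viscous flows, and obtain it from test functions that depend on the stream function, with a cut-off level adapted to the local Reynolds number. To go beyond the exponent $1/4$ we also cut off along level sets of the axial velocity, and to reach $1/2$ we use the adjoint of the axial equation.

The equations are recalled in Section 2, and energy estimates are derived in Section 3. Section 4 contains the balance of forces and the main results. These are proved in Sections 5, 6 and 7.

\section{Governing equations}

We use the dimensionless toroidal coordinates of \cite{arada,galdi}. The cross-section $\Sigma$ is a smooth, simply connected domain contained in the unit disc. The coordinate $x_1$ is parallel to the axis of the torus, $x_2$ increases away from it in the direction $\boldsymbol a_2$, and $B=1+\delta x_2$, where $\delta\leq\frac12$ is the curvature ratio. Let $(u_1,u_2,u_3)$ be a steady, fully developed flow with Reynolds number $\Rey$, driven by the axial pressure gradient $-G<0$. We pass to Dean's variables
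$$v=\Rey\,(u_1,u_2),\qquad w=\sqrt\delta\,\Rey\,u_3,\qquad K=\sqrt\delta\,\Rey\,G,$$
and set
$$\Gamma=Bw,\qquad \omega=\partial_1v_2-\partial_2v_1,\qquad \nabla^\perp=(-\partial_2,\partial_1),$$
$$Ef=B\,\nabla\cdot\big(B^{-1}\nabla f\big)=\Delta f-\tfrac{\delta}{B}\,\partial_2f.$$
With the viscous term written as $-\mathrm{curl}\,\mathrm{curl}$, the Navier--Stokes equations become
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
v\cdot\nabla v+\nabla\pi-B^{-1}\nabla^\perp(B\omega)=B^{-3}\Gamma^2\,\boldsymbol a_2&\mbox{in }\Sigma,\\[1mm]
v\cdot\nabla\Gamma-E\Gamma=K&\mbox{in }\Sigma,\\[1mm]
\nabla\cdot(Bv)=0&\mbox{in }\Sigma,\\[1mm]
v=0,\quad\Gamma=0&\mbox{on }\partial\Sigma.
\end{array}\right.
\end{equation}
We consider this system for all $K>0$ and $0\leq\delta\leq\frac12$. For $\delta=0$ it reduces to {\it Dean's equations}
$$v\cdot\nabla v+\nabla\pi-\Delta v=w^2\boldsymbol a_2,\qquad v\cdot\nabla w-\Delta w=K,\qquad\nabla\cdot v=0,$$
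for which the classical resistance laws are formulated. Weak solutions exist for every $K$ (see \cite{arada,galdi}), and they are smooth on $\overline\Sigma$ by the usual two-dimensional bootstrap.

The {\it Dean number} and the {\it friction ratio} of a solution are
$$\De=\frac1{|\Sigma|}\int_\Sigma w\,dx,\qquad \F=\frac{K\int_\Sigma w_0\,dx}{\int_\Sigma w\,dx},$$
where $-\Delta w_0=1$ in $\Sigma$ and $w_0=0$ on $\partial\Sigma$. Thus $\De$ is $\sqrt\delta$ times the Reynolds number based on the mean axial velocity, and $\F$ is a fixed multiple of $K/\De$.

\section{Notation and preliminary results}

\subsection{Notation}

We denote by $\|\cdot\|_q$ the norm of $L^q(\Sigma)$, by $\|\cdot\|_{q,D}$ that of $L^q(D)$, and by $(\cdot,\cdot)$ the scalar product of $L^2(\Sigma)$. The notation $a\lesssim b$ means $a\leq Cb$. The positive constants $c$, $C$ depend only on $\Sigma$ and on fixed Lebesgue exponents; in particular they do not depend on $K$, $\delta$ or the solution. In the proofs we write
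$$Q=\De,\qquad P=\int_\Sigma B^{-3}\Gamma^2\,dx,\qquad \A f=Ef+v\cdot\nabla f.$$
The maximum principle gives $\Gamma>0$ in $\Sigma$, and the Cauchy--Schwarz inequality gives $Q^2\lesssim P$.

Since $\Sigma$ is simply connected, $Bv=\nabla^\perp\psi$ for a stream function $\psi$ that vanishes on $\partial\Sigma$ together with its gradient. We have
\begin{equation}\label{psi}
v\cdot\nabla\psi=0,\qquad E\psi=B\omega,\qquad \A(fg)=f\A g+g\A f+2\nabla f\cdot\nabla g.
\end{equation}
If $g=0$ on $\partial\Sigma$, then
\begin{equation}\label{parts}
-(Ef,Bg)=(B\nabla f,\nabla g)+2\delta(\partial_2f,g),\qquad (Bv\cdot\nabla f,g)=-(Bv\cdot\nabla g,f).
\end{equation}
The term containing $\delta$ vanishes when $f=g$. Finally, we fix a smooth function $\eta:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$, and we set
$$\eta_h=\eta(\psi/h),\qquad h>0.$$
This function equals $1$ near $\partial\Sigma$ and satisfies $v\cdot\nabla\eta_h=0$.

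\subsection{Energy estimates}

\begin{lemma}
If $\varphi\in C^2(\overline\Sigma)$ vanishes on $\partial\Sigma$, then
\begin{equation}\label{weak}
(B^{-3}\Gamma^2,\partial_1\varphi)=(\omega,v\cdot\nabla\varphi)-\big(B^{-1}\nabla(B\omega),\nabla\varphi\big)
=(\omega,\A\varphi)-\int_{\partial\Sigma}\omega\,\partial_n\varphi\,ds.
\end{equation}
\end{lemma}
{\bf Proof.} Write $v\cdot\nabla v=\frac12\nabla|v|^2+\omega\,(-v_2,v_1)$, multiply $(\ref{NS})_1$ by $\nabla^\perp\varphi$ and integrate. The gradients drop out, because $\nabla^\perp\varphi$ is solenoidal and tangent to $\partial\Sigma$. An integration by parts gives the second equality.\fin

\begin{lemma}
Every solution satisfies
\begin{equation}\label{energy}
\|\nabla\Gamma\|_2^2+\|\nabla^2\psi\|_2^2\lesssim KQ.
\end{equation}
In particular $Q\lesssim K$, that is, $\F\geq c$.
\end{lemma}
{\bf Proof.} Multiplying $(\ref{NS})_2$ by $B\Gamma$ gives $(B\nabla\Gamma,\nabla\Gamma)=K(B,\Gamma)\lesssim KQ$. Hence $Q\lesssim K$ by the Poincar\'e inequality. Let $m(x_2)$ be the primitive of $B^{-3}$ with $m(0)=0$. Taking $\varphi=\psi$ in (\ref{weak}) and using (\ref{parts}), we obtain
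$$(B\omega,\omega)=(Bv\cdot\nabla m,\Gamma^2)=-2(v\cdot\nabla\Gamma,Bm\Gamma)=-2(E\Gamma+K,Bm\Gamma)\lesssim\|\nabla\Gamma\|_2^2+KQ.$$
Finally, $(B^{-1}\nabla\psi,\nabla\psi)=-(\omega,\psi)$ gives $\|\nabla\psi\|_2\lesssim\|\omega\|_2$, and so $\|\nabla^2\psi\|_2=\|\Delta\psi\|_2\lesssim\|\omega\|_2$.\fin

The next estimate is needed only when $\delta>0$.

\begin{lemma}\label{kinetic}
Every solution satisfies $\|v\|_2^2\lesssim\min\big(\F^{1/3},\|w\|_\infty/Q\big)\,P$.
\end{lemma}
{\bf Proof.} Let $g=\Theta(\psi)$, where $\Theta$ is smooth and convex with $\Theta(0)=0$. Multiply $(\ref{NS})_2$ by $Bg$. The convective term vanishes, and since $\Gamma\,\Theta''(\psi)\geq0$,
$$K(B,g)=-(\Gamma,B\Delta g+3\delta\,\partial_2g)\leq C\int_\Sigma\Gamma\,|\Theta'(\psi)|\,\big(|\nabla^2\psi|+|\nabla\psi|\big)\,dx.$$
Letting $\Theta(t)$ tend to $|t|$, and then taking $\Theta(t)=t^2$, we deduce from (\ref{energy}) that
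$$\|\psi\|_1\lesssim (Q/K)^{1/2}P^{1/2},\qquad\|\psi\|_2\lesssim(Q/K)^{1/2}\|w\|_\infty.$$
The second bound and $\|\nabla\psi\|_2^2\leq\|\psi\|_2\|\Delta\psi\|_2$ give $\|v\|_2^2\lesssim Q\|w\|_\infty$. Using also the Nash inequality $\|\psi\|_2^2\lesssim\|\psi\|_1\|\nabla\psi\|_2$, we get
$$\|v\|_2^3\lesssim\|\psi\|_1\|\Delta\psi\|_2^2\lesssim(K/Q)^{1/2}Q^2P^{1/2}.$$
Both claims now follow from $Q^2\lesssim P$.\fin

\section{Balance of forces and statement of the main results}

For $\zeta\in C^2(\overline\Sigma)$, set
$$I(\zeta)=(\omega,\A\zeta),\qquad J(\zeta)=\int_\Sigma|\zeta|\,\Gamma\,|\nabla\Gamma|\,dx.$$

\begin{proposition}\label{balance}
There is $c_0>0$, depending only on $\Sigma$, with the following property. If
\begin{equation}\label{loose}
\delta\,\min\big(\F^{1/3},\,\|w\|_\infty/\De\big)\leq c_0,
\end{equation}
then every $\zeta\in C^2(\overline\Sigma)$ with $\zeta=x_1$ on $\partial\Sigma$ satisfies
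\begin{equation}\label{key}
Q^2\lesssim|I(\zeta)|+J(\zeta)+\int_{\partial\Sigma}|\omega|\,|\partial_n(\zeta-x_1)|\,ds.
\end{equation}
\end{proposition}
{\bf Proof.} We have $\A x_1=v_1$ and $\omega v_1=v\cdot\nabla v_2-\frac12\partial_2|v|^2$. Since $\nabla\cdot v=-\delta v_2/B$, it follows that $(\omega,\A x_1)=\delta(B^{-1},v_2^2)$. The choice $\varphi=x_1-\zeta$ in (\ref{weak}) therefore gives
\begin{equation}\label{identity}
P=\delta(B^{-1},v_2^2)-I(\zeta)-2(B^{-3}\zeta,\Gamma\partial_1\Gamma)+\int_{\partial\Sigma}\omega\,\partial_n(\zeta-x_1)\,ds.
\end{equation}
By Lemma \ref{kinetic}, the first term on the right is at most $P/2$ if $c_0$ is small.\fin

Condition (\ref{loose}) expresses that the pipe is loosely coiled. It always holds for Dean's equations. Our first result makes no assumption on the symmetry, stability or vortex pattern of the flow.

\begin{theorem}\label{main1}
Every solution of $(\ref{NS})$ satisfying $(\ref{loose})$, and in particular every solution of Dean's equations, obeys
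\begin{equation}\label{fifth}
\F\geq c\,\De^{1/5},\qquad\mbox{or equivalently}\qquad\De\leq CK^{5/6}.
\end{equation}
Consequently, every solution with $0<\delta\leq\frac12$ obeys $\F\geq c\min(\De^{1/5},\delta^{-3})$.
\end{theorem}

The flux of a straight pipe is proportional to $K$, so the fraction of it that a Dean flow retains is $O(K^{-1/6})$.

We call a solution a {\it two-vortex flow} if $\psi$ does not change sign in either of the sets $\Sigma\cap\{x_1>0\}$ and $\Sigma\cap\{x_1<0\}$. This is the pattern of Dean's solution in a circular pipe, where $\psi$ is a multiple of $x_1(1-|x|^2)^2(4-|x|^2)$ to leading order. The next result also allows arbitrary additional vortices near the line $x_1=0$.

\begin{theorem}\label{main2}
Consider a solution satisfying $(\ref{loose})$. Assume that it is a two-vortex flow or, more generally, that $\psi$ does not change sign in either of the sets $\Sigma\cap\{\pm x_1>\De^{-1/15}\}$. Then
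\begin{equation}\label{quarter}
\F\geq c\,\De^{1/4}\big(\log(2+\De)\big)^{1/16}.
\end{equation}
In particular, no family of two-vortex solutions of Dean's equations with $\De\to\infty$ satisfies $\F=O(\De^{1/4})$.
\end{theorem}

For the last result we introduce the total vorticity and the peak secondary vorticity, both divided by the mean axial velocity:
$$\mathcal V=\frac{\|\omega\|_1+\|\nabla\Gamma\|_1}{\De},\qquad\mathcal S=\frac{\|\omega\|_\infty}{\De}.$$

\begin{theorem}\label{main3}
Every solution satisfying $(\ref{loose})$ obeys
\begin{equation}\label{half}
\De\leq C\,\F\,\big(\F+\mathcal V^2\mathcal S\big).
\end{equation}
In particular, if $\mathcal V\leq M$ and $\mathcal S\leq M\F$ for some $M\geq1$, then $\F\geq cM^{-3/2}\,\De^{1/2}$.
\end{theorem}

The mean axial shear rate at the wall is of order $K$. The condition $\mathcal S\leq M\F$ says that the secondary vorticity is at most of this order, so it does not prescribe a boundary-layer thickness. The formal theory has $\mathcal V\sim1$ and $\mathcal S\sim\F\sim\De^{1/2}$, and the two sides of (\ref{half}) are then of the same order. Van Dyke's law would require $\mathcal V^2\mathcal S\geq c\,\De^{3/4}$, whatever the vortex pattern.

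\begin{remark}\rm
We do not prove that Dean's branch keeps its two-vortex pattern for all $\De$, nor that it satisfies the vorticity bounds of Theorem \ref{main3}. For fixed $\delta>0$, we do not exclude that $\F$ stays bounded along solutions that violate (\ref{loose}). Such solutions have $\F>(c_0/\delta)^3$ and a peak axial velocity larger than $c_0/\delta$ times the mean. The restriction comes from the first term on the right of (\ref{identity}), which cancels the centrifugal force exactly for compactly supported Euler flows such as Gavrilov's \cite{gavrilov}.
\end{remark}

\section{Arbitrary flows}

\subsection{A covering of the wall}

We extend $\psi$ and $\Gamma$ by zero, so that $\psi\in C^{1,1}(\mathbb R^2)$ and $\Gamma\in C^{0,1}(\mathbb R^2)$. Let $0<\varepsilon\leq\varepsilon_*$, where $\varepsilon_*\leq1$ is small and depends only on $\Sigma$. Choose a maximal $\varepsilon$-separated set of points $y_j\in\partial\Sigma$. There are at most $C/\varepsilon$ of them, and the discs $D_j=\{|x-y_j|<5\varepsilon\}$ have bounded overlap. Let $D_j'=\{|x-y_j|<3\varepsilon\}$, and choose $\chi_j\in C_c^\infty(D'_j)$ such that
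$$0\leq\chi_j\leq1,\qquad|\nabla^k\chi_j|\lesssim\varepsilon^{-k}\quad(k=1,2),\qquad\sum_j\chi_j=1\ \mbox{ near }\partial\Sigma.$$
Set
$$e_j=\int_{D_j}\big(|\nabla^2\psi|^2+|\nabla\Gamma|^2\big)\,dx,\qquad\mbox{so that}\qquad\sum_je_j\lesssim KQ.$$
Both $\nabla\psi$ and $\Gamma$ vanish on a fixed fraction of $D_j$. The Sobolev--Poincar\'e inequality then gives, for $1\leq q<\infty$,
\begin{equation}\label{sob}
\|\nabla\psi\|_{q,D_j}+\|\Gamma\|_{q,D_j}\lesssim\varepsilon^{2/q}e_j^{1/2},\qquad\|\omega\|_{2,D_j\cap\Sigma}\lesssim e_j^{1/2}.
\end{equation}

\subsection{A local estimate}

Suppose that $|\nabla^kf|\lesssim\ell^{-k}$ for $k=0,1,2$, with $\ell\leq1$. By (\ref{psi}),
\begin{equation}\label{Aeta}
\A\eta_h=h^{-1}\eta'(\psi/h)\,B\omega+h^{-2}\eta''(\psi/h)\,|\nabla\psi|^2,
\end{equation}
and therefore, on the support of $f$,
\begin{equation}\label{point}
|\A(f\eta_h)|\lesssim\frac1{\ell^2}+\frac{|\omega|}h+\Big(\frac{|\nabla\psi|}\ell+\frac{|\nabla\psi|^2}{h^2}\Big)\mathbf 1_{\{|\psi|<2h\}}.
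\end{equation}
The convective term $|\nabla\psi|/\ell$ appears only where $\psi$ is small. Decreasing $h$ reduces its contribution and increases the viscous ones. The following lemma balances the two effects.

\begin{lemma}\label{local}
Let $R_j=\varepsilon e_j^{1/2}$ and $h_j=(1+R_j)^{1/2}$. If $f\in C_c^\infty(D'_j)$ and $|\nabla^kf|\leq a\,\varepsilon^{-k}$ for $k=0,1,2$, then
$$|I(f\eta_{h_j})|\lesssim a\,\varepsilon^{-2}(1+R_j)^{7/4},\qquad J(f\eta_{h_j})\lesssim a\,\varepsilon e_j.$$
\end{lemma}
{\bf Proof.} We may take $a=1$. The bound for $J$ follows from (\ref{sob}). Write $h=h_j$ and $T(t)=\max(-2h,\min(t,2h))$. Let $\rho\in C_c^\infty(D_j)$ satisfy $0\leq\rho\leq1$, $\rho=1$ on $D_j'$ and $|\nabla\rho|\lesssim1/\varepsilon$. For $k=0$ and $k=2$, an integration by parts and (\ref{sob}) give
\begin{align*}
\int_{\{|\psi|<2h\}}\rho\,|\nabla\psi|^{k+2}\,dx&=-\int T(\psi)\,\nabla\cdot\big(\rho\,|\nabla\psi|^k\nabla\psi\big)\,dx\\
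&\lesssim h\int_{D_j}\big(|\nabla\psi|^k|\nabla^2\psi|+\varepsilon^{-1}|\nabla\psi|^{k+1}\big)\,dx\lesssim h\,\varepsilon\,e_j^{(k+1)/2}.
\end{align*}
Inserting these two bounds in (\ref{point}), with $\ell=\varepsilon$, we find
$$\varepsilon\,\|\A(f\eta_h)\|_2\lesssim1+\frac{R_j}h+(hR_j)^{1/2}+\Big(\frac{R_j}h\Big)^{3/2}\lesssim(1+R_j)^{3/4}.$$
Since $\|\omega\|_{2,D_j\cap\Sigma}\lesssim R_j/\varepsilon$, the bound for $I$ follows.\fin

There are at most $C/\varepsilon$ discs, so the H\"older inequality yields
\begin{equation}\label{sum}
\sum_j\varepsilon^{-2}(1+R_j)^{7/4}\lesssim\varepsilon^{-3}+\varepsilon^{-1/4}\sum_je_j^{7/8}\lesssim\varepsilon^{-3}+\varepsilon^{-3/8}(KQ)^{7/8}.
\end{equation}

\noindent{\bf Proof of Theorem \ref{main1}.} If $KQ\leq\varepsilon_*^{-11}$, then $Q^2\lesssim KQ\lesssim1$, and (\ref{fifth}) follows from $\F\geq c$. Otherwise take $\varepsilon=(KQ)^{-1/11}$ and
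$$\zeta=x_1\sum_j\chi_j\,\eta_{h_j}.$$
This function equals $x_1$ near $\partial\Sigma$, so the boundary term in (\ref{key}) vanishes. Lemma \ref{local} and (\ref{sum}) give
$$Q^2\lesssim\varepsilon^{-3}+\varepsilon^{-3/8}(KQ)^{7/8}+\varepsilon KQ\lesssim(KQ)^{10/11}.$$
Hence $Q^6\lesssim K^5$, which is (\ref{fifth}). If (\ref{loose}) fails, then $\F>(c_0/\delta)^3$, and this proves the last assertion.\fin

\section{Two-vortex flows}

Where $\psi$ has a sign, the last term of (\ref{point}) can be estimated more efficiently. The following lemma is a local form of the known inequality $\|\nabla\sqrt\psi\|_4^2\lesssim\|\nabla^2\psi\|_2$ (see \cite{lions}).

\begin{lemma}\label{sign}
If $\psi$ does not change sign in $D_j$, then for all $h>0$
$$\int_{D_j'\cap\{|\psi|<2h\}}|\nabla\psi|^4\,dx\lesssim h^2e_j.$$
\end{lemma}
{\bf Proof.} We may assume that $\psi\geq0$ in $D_j$. With $\rho$ as in the proof of Lemma \ref{local},
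$$Z:=\int\frac{\rho^2|\nabla\psi|^4}{(\psi+h)^2}\,dx=\int\frac{\nabla\cdot(\rho^2|\nabla\psi|^2\nabla\psi)}{\psi+h}\,dx
\lesssim Z^{1/2}\big(\|\nabla^2\psi\|_{2,D_j}+\varepsilon^{-1}\|\nabla\psi\|_{2,D_j}\big).$$
Thus $Z\lesssim e_j$ by (\ref{sob}), and the claim follows.\fin

Inserted in the argument of Section 5, this lemma gives exactly the exponent $1/4$. To gain an unbounded factor we use a thicker layer along the wall, and remove the fast fluid from it by a cut-off in $\Gamma$. In most discs this cut-off acts away from the wall, where the vorticity is more regular.

\medskip
\noindent{\bf Proof of Theorem \ref{main2}.} Since $\F\geq c$, we may assume that $Q$ is large. Set
$$L=\log Q,\quad\Lambda=L^{1/6},\quad h=Q^{1/4}\Lambda^{3/8},\quad\varepsilon=\frac\Lambda h,\quad\lambda=\frac Q{\Lambda^{1/2}},\quad s=\varepsilon\exp(-L^{9/10}).$$
We suppose that $K\leq\sigma hQ$ with $0<\sigma\leq1$, and derive a contradiction when $\sigma$ is small and $Q$ is large, depending only on $\Sigma$. As $h=Q^{1/4}L^{1/16}$, this will prove (\ref{quarter}).

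Put $N=\sigma hQ^2$, so that $\sum_je_j\lesssim KQ\leq N$. We write $a\preceq Q^\kappa$ if $a\leq Q^{\kappa+o(1)}$ as $Q\to\infty$, uniformly in $\sigma$, $\delta$, $j$ and the solution. Then
$$h,\ \varepsilon^{-1},\ s^{-1}\preceq Q^{1/4},\qquad\varepsilon\preceq Q^{-1/4},\qquad\lambda^{-1}\preceq Q^{-1},\qquad K\preceq Q^{5/4},\qquad N\preceq Q^{9/4}.$$

Call $D_j$ {\it central} if it meets the strip $|x_1|\leq Q^{-1/15}$. In every other disc $\psi$ has a sign. Such a disc is {\it good} if $e_j\leq\Lambda^3\varepsilon N$, and {\it bad} otherwise. There are at most $C/(\Lambda^3\varepsilon)$ bad discs, and in a good disc
\begin{equation}\label{good}
e_j\leq\Lambda^4Q^2\preceq Q^2.
\end{equation}
Let $d$ be the distance to $\partial\Sigma$ and $Y=\eta(\Gamma/\lambda)$. We apply (\ref{key}) to $\zeta=\sum_j\zeta_j$, where
$$\zeta_j=\left\{\begin{array}{lll}
x_1\chi_j\,\eta_{h_j}&&\mbox{if $D_j$ is central,}\\[1mm]
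f_j\,\eta_h,&f_j=x_1\chi_j\,\eta(hd),&\mbox{if $D_j$ is bad,}\\[1mm]
f_j\,\eta_hY,&f_j=x_1\chi_j,&\mbox{if $D_j$ is good.}
\end{array}\right.$$
Again $\zeta=x_1$ near $\partial\Sigma$. The rest of the proof is split into six steps.

\step1{Central discs.} Lemma \ref{local} applies with $a\lesssim Q^{-1/15}$. By (\ref{sum}),
\begin{equation}\label{central}
\sum_{\rm central}\big(|I(\zeta_j)|+J(\zeta_j)\big)\lesssim Q^{-1/15}\big(\varepsilon^{-3}+\varepsilon^{-3/8}N^{7/8}+\varepsilon N\big)\preceq Q^{\frac{33}{16}-\frac1{15}},
\end{equation}
which is $o(Q^2)$.

\step2{Terms without derivatives of $Y$.} The Poincar\'e inequality in the layer $\{d<2/h\}$ gives
$$\sum_{\rm bad}J(\zeta_j)\lesssim N/h=\sigma Q^2.$$
Since $\Gamma\leq2\lambda$ on the support of $Y$, and the discs cover an area at most $C\varepsilon$,
$$\sum_{\rm good}J(\zeta_j)\lesssim\lambda(\varepsilon N)^{1/2}=\sigma^{1/2}Q^2.$$
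Let $a_j$ be the area of the support of $f_j$ in $\Sigma$. We use (\ref{point}) with $\ell=\varepsilon$ in good discs and $\ell=1/h$ in bad ones. Lemma \ref{sign} and the H\"older inequality give
$$\int_\Sigma|\omega|\,|\A(f_j\eta_h)|\,dx\lesssim\ell^{-2}(a_je_j)^{1/2}+h^{-1}e_j+\ell^{-1}a_j^{1/4}h^{1/2}e_j^{3/4}.$$
For the good discs $\sum a_j\lesssim\varepsilon$. A bad disc has $a_j\lesssim\varepsilon/h$, so for the bad discs $\sum a_j\lesssim1/(\Lambda^3h)$. For each of the two families,
$$\ell^{-1}\Big(\sum a_j\Big)^{1/4}\lesssim(h/\Lambda)^{3/4},\qquad\ell^{-2}\Big(\sum a_j\Big)^{1/2}\lesssim h^{3/2}.$$
Moreover $(h/\Lambda)^{3/4}h^{1/2}N^{3/4}=\sigma^{3/4}Q^2$ and $h^{3/2}N^{1/2}\preceq Q^{3/2}$. Summing by the H\"older inequality, we get
\begin{equation}\label{bulk}
\sum_{\rm good,\ bad}\Big(J(\zeta_j)+\int_\Sigma|\omega|\,|\A(f_j\eta_h)|\,dx\Big)\lesssim\sigma^{1/2}Q^2+o(Q^2).
\end{equation}

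\step3{In a good disc, $\Gamma<\lambda$ on $D'_j\cap\{d<s\}$.} Let $x\in\Sigma$ belong to this set, and let $x_0\in\partial\Sigma$ be a nearest point to $x$. For $s<r<\varepsilon$, the circle $C_r$ with centre $x_0$ and radius $r$ lies in $D_j$ and meets $\partial\Sigma$, where $\Gamma=0$. Hence
$$\max_{C_r}\Gamma^2\leq2\pi r\int_{C_r}|\nabla\Gamma|^2.$$
As in the Courant--Lebesgue lemma, we divide by $r$ and integrate over $(s,\varepsilon)$. By (\ref{good}), there is a radius $r$ for which $k=\max_{C_r}\Gamma$ satisfies
$$k^2\leq\frac{2\pi e_j}{\log(\varepsilon/s)}\leq2\pi\lambda^2\Lambda^5L^{-9/10}=2\pi\lambda^2L^{-1/15}.$$
Let $U=\Sigma\cap\{|y-x_0|<r\}$. Then $x\in U$, and $\Gamma\leq k$ on $\partial U$. We bound $\Gamma$ in $U$ by Stampacchia's truncation method, which is insensitive to the drift. For $t\geq k$, set
$$g_t=(\Gamma-t)_+\mathbf 1_U\in H^1_0(\Sigma),\qquad\mu(t)=\|g_t\|_1,\qquad a(t)=|\{g_t>0\}|.$$
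Multiplying $(\ref{NS})_2$ by $Bg_t$ gives $\|\nabla g_t\|_2^2\lesssim K\mu(t)$, while the Sobolev inequality gives $\mu(t)\lesssim a(t)\|\nabla g_t\|_2$. Thus $\mu\lesssim Ka^2$. Since $\mu'=-a$ almost everywhere, we have $(\sqrt\mu)'\leq-cK^{-1/2}$ as long as $\mu>0$. Therefore
$$\sup_U\Gamma\leq k+C\big(K\mu(k)\big)^{1/2}\leq k+CK\varepsilon^2.$$
Here $k=o(\lambda)$ and $K\varepsilon^2\preceq Q^{3/4}$, so $\Gamma(x)<\lambda$ for large $Q$.

\step4{Interior estimate of the vorticity in a good disc.} Choose $\rho\in C_c^\infty(D_j\cap\Sigma)$ with $0\leq\rho\leq1$, $|\nabla\rho|\lesssim1/s$ and $\rho=1$ on $D'_j\cap\Sigma\cap\{d\geq s\}$. Let $X=\|\nabla(\rho\omega)\|_2$. We take $\varphi=\rho^2\omega/B$ in the first equality of (\ref{weak}). By (\ref{parts}), the convective term equals $\int B^{-1}\rho\,\omega^2\,v\cdot\nabla\rho\,dx$. Integrating by parts in the term containing $\Gamma$, we obtain
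$$X^2\lesssim s^{-2}e_j+\int\rho\,|\omega|\,\big(s^{-1}|v||\omega|+\Gamma|\nabla\Gamma|\big)\,dx\lesssim s^{-2}e_j+s^{-1}\varepsilon^{1/3}e_j\,\|\rho\omega\|_3,$$
where we used (\ref{sob}) with $q=6$. The Gagliardo--Nirenberg inequality gives $\|\rho\omega\|_3\lesssim e_j^{1/3}X^{1/3}$. Hence, by (\ref{good}),
\begin{equation}\label{X}
X\lesssim s^{-1}e_j^{1/2}+\big(s^{-1}\varepsilon^{1/3}e_j^{4/3}\big)^{3/5}\preceq Q^{17/10}.
\end{equation}

\step5{Terms with derivatives of $Y$.} In a good disc put $g=f_j\eta_h$. We have to estimate
$$T_j=I(\zeta_j)-(\omega,Y\A g)=(\omega,\,g\A Y+2\nabla g\cdot\nabla Y).$$
The axial equation $(\ref{NS})_2$ gives
$$\A Y=2EY+H,\qquad H=K\lambda^{-1}\eta'(\Gamma/\lambda)-\lambda^{-2}\eta''(\Gamma/\lambda)\,|\nabla\Gamma|^2.$$
We integrate $2(\omega g,EY)$ by parts. There is no boundary term, and the terms containing $\nabla g$ cancel:
$$T_j=-2\big(gB^{-1}\nabla(B\omega),\nabla Y\big)+(g\omega,H).$$
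Both integrands vanish outside $D_j'\cap\{\Gamma\geq\lambda\}$. On this set $\rho=1$ and $\nabla\rho=0$, by Step 3. Since $|g|\leq1$,
$$|T_j|\lesssim\lambda^{-1}e_j^{1/2}\big(X+e_j^{1/2}+K\varepsilon\big)+\lambda^{-2}\int\rho\,|\omega|\,|\nabla\Gamma|^2\,dx.$$
The first term is $\preceq Q^{17/10}$. For the second, elliptic regularity in $(\ref{NS})_2$ and (\ref{energy}) give the rough bound
$$\|\nabla\Gamma\|_4\lesssim\|\Delta\Gamma\|_{4/3}\lesssim(1+\|v\|_4)\|\nabla\Gamma\|_2+K\preceq Q^{9/4}.$$
Take $q=250$. Since $\|\rho\omega\|_q\lesssim X$, the H\"older inequality yields
$$\int\rho\,|\omega|\,|\nabla\Gamma|^2\,dx\lesssim X\,e_j^{1-2/q}\,\|\nabla\Gamma\|_4^{4/q}\preceq Q^{\frac{17}{10}+2+\frac5q}=Q^{3.72}.$$
Thus $|T_j|\preceq Q^{1.72}$. There are at most $C/\varepsilon$ discs, so
\begin{equation}\label{T}
\sum_{\rm good}|T_j|\preceq Q^{1.97}.
\end{equation}

\step6{Conclusion.} Inserting (\ref{central}), (\ref{bulk}) and (\ref{T}) in (\ref{key}), we arrive at
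$$Q^2\leq C\sigma^{1/2}Q^2+o(Q^2).$$
This is impossible if $\sigma$ is small and $Q$ is large.\fin

\section{The square-root law}

We now replace the geometric cut-off by a solution of the adjoint of the axial equation, with absorption in the fast fluid. The size of this solution is controlled by the pressure drop, whatever the secondary flow.

\begin{lemma}\label{adjoint}
Let $\lambda>0$ and $b=(\Gamma-\lambda)_+$. The problem
$$\A\theta=b\,\theta\quad\mbox{in }\Sigma,\qquad\theta=1\quad\mbox{on }\partial\Sigma$$
has a solution $\theta\in C^2(\overline\Sigma)$ with $0\leq\theta\leq1$, and
$$\|b\theta\|_2^2\lesssim K,\qquad\|b\theta\|_1+\|\nabla\theta\|_2^2+\int_{\partial\Sigma}|\partial_n\theta|\,ds\lesssim\frac K\lambda.$$
\end{lemma}
{\bf Proof.} The coefficient $b$ is nonnegative and Lipschitz. Schauder theory and the maximum principle give the existence of $\theta$, with $0\leq\theta\leq1$ and $\partial_n\theta\geq0$. The function $\phi=1-\theta$ vanishes on $\partial\Sigma$ and satisfies $-\A\phi=b\theta$. Multiply this equation by $B\Gamma$, multiply $(\ref{NS})_2$ by $B\phi$, and subtract. By (\ref{parts}) the convective terms cancel, and
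$$(Bb\theta,\Gamma)=K(B,\phi)-4\delta(\partial_2\Gamma,\phi)\lesssim K+(KQ)^{1/2}\lesssim K.$$
We have $b\theta\leq\Gamma$, and $\Gamma\geq\lambda$ on the support of $b$. This gives both bounds on $b\theta$. Finally, multiplying the equation by $B\phi$ and by $B$ yields
$$(B\nabla\theta,\nabla\theta)=(Bb\theta,\phi),\qquad\int_{\partial\Sigma}B\,\partial_n\theta\,ds=(B,b\theta),$$
where we used $\int_\Sigma\partial_2\theta\,dx=0$. The remaining bounds follow.\fin

\noindent{\bf Proof of Theorem \ref{main3}.} Let $A=\|\omega\|_1+\|\nabla\Gamma\|_1=\mathcal VQ$. The Poincar\'e inequality gives $\mathcal V\geq c$. For $0<\sigma\leq1$ set
$$\lambda=\frac{\sigma Q^2}A,\qquad h=\frac{\sigma^2Q^3}{KA},\qquad\gamma=\frac K\lambda+\frac Ah.$$
Since $\F$ and $\mathcal V$ are bounded below, $1\lesssim\gamma\lesssim\sigma^{-2}\F\mathcal V^2$. We apply (\ref{key}) to $\zeta=x_1\theta\,\eta_h$, with $\theta$ given by Lemma \ref{adjoint}.

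With $T(t)=\max(-2h,\min(t,2h))$ as before,
$$\int_{\{|\psi|<2h\}}B^{-1}|\nabla\psi|^2\,dx=-(\omega,T(\psi))\leq2hA.$$
Together with (\ref{Aeta}), this gives
$$\|\eta_hv\|_2^2\lesssim hA,\qquad\|\nabla\eta_h\|_2^2+\|\A\eta_h\|_1\lesssim A/h.$$
By (\ref{psi}),
$$\A\zeta=\theta\eta_hv_1+2\,\partial_1(\theta\eta_h)+x_1\big(\eta_h\,b\theta+\theta\A\eta_h+2\nabla\theta\cdot\nabla\eta_h\big).$$
By Lemma \ref{adjoint}, all terms except the first have $L^1$ norm at most $C(\gamma^{1/2}+\gamma)\lesssim\gamma$. On $\partial\Sigma$ we have $\partial_n(\zeta-x_1)=x_1\partial_n\theta$. Hence
$$|I(\zeta)|+\int_{\partial\Sigma}|\omega|\,|\partial_n(\zeta-x_1)|\,ds\lesssim(KQ\,hA)^{1/2}+\gamma\|\omega\|_\infty\lesssim\sigma Q^2+\sigma^{-2}\F\mathcal V^2\mathcal S\,Q.$$
Moreover $\Gamma\leq b+\lambda$, so that
$$J(\zeta)\leq\|b\theta\|_2\|\nabla\Gamma\|_2+\lambda\|\nabla\Gamma\|_1\lesssim KQ^{1/2}+\sigma Q^2.$$
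We fix $\sigma$ small enough to absorb the terms $\sigma Q^2$ in (\ref{key}), and divide by $Q$. This leaves
$$Q\lesssim\F\,Q^{1/2}+\F\,\mathcal V^2\mathcal S,$$
and (\ref{half}) follows from the Young inequality.\fin

\begin{thebibliography}{99}

\bibitem{adler} M. Adler, Str\"omung in gekr\"ummten Rohren, Z. Angew. Math. Mech. 14 (1934) 257--275.

\bibitem{amick} C. J. Amick, Existence of solutions to the nonhomogeneous steady Navier--Stokes equations, Indiana Univ. Math. J. 33 (1984) 817--830.

\bibitem{arada} N. Arada, On generalized Newtonian fluids in curved pipes, arXiv preprint (2015).

\bibitem{barua} S. N. Barua, On secondary flow in stationary curved pipes, Quart. J. Mech. Appl. Math. 16 (1963) 61--77.

\bibitem{berger} S. A. Berger, L. Talbot, L.-S. Yao, Flow in curved pipes, Ann. Rev. Fluid Mech. 15 (1983) 461--512.

\bibitem{boshier} F. A. T. Boshier, A. J. Mestel, Extended series solutions and bifurcations of the Dean equations, J. Fluid Mech. 739 (2014) 179--195.

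\bibitem{daska} P. Daskopoulos, A. M. Lenhoff, Flow in curved ducts: bifurcation structure for stationary ducts, J. Fluid Mech. 203 (1989) 125--148.

\bibitem{dean} W. R. Dean, The stream-line motion of fluid in a curved pipe, Philos. Mag. (7) 5 (1928) 673--695.

\bibitem{dennis} S. C. R. Dennis, N. Riley, On the fully developed flow in a curved pipe at large Dean number, Proc. R. Soc. Lond. A 434 (1991) 473--478.

\bibitem{galdi} G. P. Galdi, A. M. Robertson, On flow of a Navier--Stokes fluid in curved pipes. Part I: Steady flow, Appl. Math. Lett. 18 (2005) 1116--1124.

\bibitem{gavrilov} A. V. Gavrilov, A steady Euler flow with compact support, Geom. Funct. Anal. 29 (2019) 190--197.

\bibitem{ito} H. Ito, Laminar flow in curved pipes, Z. Angew. Math. Mech. 49 (1969) 653--663.

\bibitem{kap} L. V. Kapitanskii, K. Pileckas, On spaces of solenoidal vector fields and boundary value problems for the Navier--Stokes equations in domains with noncompact boundaries, Trudy Mat. Inst. Steklov. 159 (1983) 5--36.

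\bibitem{kpr} M. V. Korobkov, K. Pileckas, R. Russo, Solution of Leray's problem for stationary Navier--Stokes equations in plane and axially symmetric spatial domains, Ann. of Math. 181 (2015) 769--807.

\bibitem{kumar} A. Kumar, Pressure-driven flows in helical pipes: bounds on flow rate and friction factor, J. Fluid Mech. 904 (2020) A5.

\bibitem{lions} P.-L. Lions, C. Villani, R\'egularit\'e optimale de racines carr\'ees, C. R. Acad. Sci. Paris S\'er. I 321 (1995) 1537--1541.

\bibitem{ramshankar} R. Ramshankar, K. R. Sreenivasan, A paradox concerning the extended Stokes series solution for the pressure drop in coiled pipes, Phys. Fluids 31 (1988) 1339--1347.

\bibitem{vandyke} M. Van Dyke, Extended Stokes series: laminar flow through a loosely coiled pipe, J. Fluid Mech. 86 (1978) 129--145.

\end{thebibliography}
\end{document}
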